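\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
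\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\hull}{hull}

\begin{document}

\title{Monotonicity tests for acoustic and electromagnetic waves\\
  in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the problem of locating a penetrable scatterer in a
  bounded three-dimensional domain from acoustic or electromagnetic
  waves that are excited and recorded on an arbitrary open part of the
  boundary during a finite time. The background medium is smooth and
  known, whereas the coefficients of the scatterer are only bounded
  and measurable. We prove that a monotonicity test, i.e., an explicit
  pair of inequalities between a measured and a simulated quadratic
  form, decides whether the scatterer lies in a given test set. The
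  recording time only has to allow for a round trip to each point
  outside the test set. For perturbations of the acoustic wave speed
  the test is exact without any assumption on the sign of the contrast
  or on the shape of its support. In particular, a smooth wave speed
  is determined among all bounded measurable ones by local data in
  optimal time. If the density is perturbed as well, then in a
  homogeneous background we recover a hull of the scatterer that lies
  inside its convex hull, again without sign conditions. Hence no
  bounded isotropic acoustic scatterer is invisible. For Maxwell's
  equations we admit anisotropic scatterers and only require that,
  locally along their boundary, one of the two contrasts is
  semidefinite and nontrivial.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2020): 35R30 (35L05, 35Q61)
  \\\noindent
  Keywords: Monotonicity method, localized waves, inverse problem,
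  wave equation, Maxwell equations
  \\\noindent
  Short title: Monotonicity tests in finite time
}

\section{Introduction.}
Monotonicity methods decide whether an unknown inclusion lies in a
prescribed test set by comparing two quadratic forms, one of which is
measured while the other is simulated. They were proposed for the
inverse conductivity problem in~\cite{TamRub} and justified
in~\cite{HarUll} by means of the localized potentials of~\cite{Geb}.
Versions for time-harmonic acoustic, electromagnetic and elastic waves
followed in~\cite{AlbGri,GriHar,HarPohSal,HarXia}. These results
concern a single frequency. They also need the contrast to have a sign
locally at the boundary of the inclusion, which is either assumed or
deduced from piecewise analyticity.

Recently, Griesmaier and Senapati~\cite{GriSen} constructed localized
solutions of the time-dependent wave and Maxwell equations. They name
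monotonicity-based reconstruction and uniqueness proofs as their main
motivation, and leave both applications open. There are two obstacles.
First, the natural quadratic form of the time-domain data is
indefinite unless it vanishes, whatever the sign of the contrast (see
Remark~\ref{rem:Indefinite}). Second, a record of finite length cannot
simply be transformed to the frequency domain. The usual way of
continuing it in time rests on unique continuation inside the
scatterer, which is not available for rough coefficients.

In this work we establish a monotonicity method in the time domain.
It uses the response on an open part $\Gamma$ of the boundary during a
time-interval $(0,2T)$, and the coefficients of the scatterer may be
merely bounded and measurable. We treat three situations.

(i) \emph{Arbitrary wave speeds:}
Suppose that each point outside the test set can be reached from
$\Gamma$ in time less than $T$ without entering the test set. Then the
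test is passed if and only if the test set contains the scatterer
(Theorem~\ref{thm:Speed}). Nothing is assumed about the sign of the
contrast, its behavior at the boundary of the scatterer, or the
regularity of this boundary. It follows that local data determine a
smooth wave speed in the whole domain of influence, among all bounded
measurable wave speeds (Corollary~\ref{cor:Uniqueness}).

(ii) \emph{Arbitrary densities:}
If compressibility and density are both arbitrary, the background is
homogeneous and $T$ exceeds an explicit bound, then a weighted form of
the test finds every straight line that can be moved to infinity
without touching the scatterer (Theorem~\ref{thm:Density}). In
particular, the data determine the convex hull of the scatterer, and
no such scatterer is invisible.

(iii) \emph{Maxwell's equations:}
The characterization in (i) extends to anisotropic electromagnetic
scatterers if, near each point of their boundary, one of the two
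contrasts is semidefinite and nontrivial (Theorem~\ref{thm:Maxwell}).
The other contrast is arbitrary there.

The proofs use unique continuation, in the sharp form
of~\cite{Tat} and~\cite{Ell,EINT}, in the background medium only. We
first move the test to interior sources next to the scatterer, by the
duality argument of~\cite{Geb,GriSen}. Then we construct sources that
act for a short time, have a prescribed time integral, and radiate very
little in the background. If the test is passed, they also radiate
very little in the unknown medium. This controls their response for
all later times and gives access to zero frequency, where the
coefficients decouple. For (iii) the static monotonicity relations
now apply. For (i) we arrive at a linear problem for products of
harmonic functions, a relative of the linearized local Calder\'on
problem of~\cite{DKSU}. For (ii) we combine the maximum principle with
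Titchmarsh's convolution theorem to show that the map from background
waves to true waves preserves disjointness of supports.

Other qualitative methods in the time domain include the factorization
and linear sampling methods of~\cite{CakHadLec,CakMonSel}, whose
analysis uses data for all times. The enclosure method of~\cite{Ike}
and the method of~\cite{Oks} work in finite time and obtain distances
to inclusions at whose boundary the coefficients jump. The boundary
control method~\cite{Bel,KatKurLas} recovers the coefficients
themselves in optimal time. It has been extended to piecewise smooth
media~\cite{CHKU,KirKur} and to spaces with Ricci curvature
bounds~\cite{HonLu}, but it needs unique continuation in the unknown
medium. The recent solution of the Calder\'on problem with data on one
boundary patch~\cite{OpenAI} concerns smooth coefficients and static
data, and the rigidity theorem of~\cite{OksRakSal}, which is close in
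spirit to (ii), concerns smooth metrics. From the boundary control
method we borrow the isometry between the waves of two media with
equal data, and the idea of testing with harmonic functions
(see~\cite{Bel,PesBolKaz}). Disjointness preserving intertwining
operators were used for an inverse spectral problem in~\cite{Are}, and
our use of positivity is related to the short-time asymptotics
in~\cite{HinRam}.

Some questions remain. We take the external potential
of~\cite{GriSen} to be zero. In (ii) we do not know whether concave
parts of the boundary can be recovered without sign conditions. We
also do not recover the coefficients inside a rough scatterer, and we
do not discuss stability.

Section~\ref{sec:Setting} puts both initial boundary value problems
(IBVP) into a common form. In Section~\ref{sec:Test} we introduce the
test and derive its consequences near the scatterer. The acoustic
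results are proved in Section~\ref{sec:Acoustic} and the
electromagnetic result in Section~\ref{sec:Maxwell}. The Appendix
contains a classical lemma on moments.

\section{The mathematical setting.}
\label{sec:Setting}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and
outward unit normal $\nu$, let $\Gamma\subseteq\di\Omega$ be nonempty
and relatively open, and let $T>0$. Boundary excitations $f$ are real
and belong to $C_c^\infty(\Gamma\times(0,\infty))$, and all waves
vanish before they are excited.

Acoustic waves in a medium with scalar compressibility $\kappa$ and
scalar density $\rho$ satisfy
\begin{equation}
  \label{eq:Acoustic}
  \kappa\,\di_t u=\dive v\,,\quad \rho\,\di_t v=\nabla u
  \quad\text{in }\Omega\times\R\,,\qquad
  u=f\quad\text{on }\di\Omega\times\R\,.
\end{equation}
For $\rho=1$ and $\kappa=c^{-2}$ this is the Dirichlet problem for
$c^{-2}\di_t^2u=\Delta u$. Electromagnetic waves in a medium with real
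symmetric permittivity and permeability matrices $\eps$ and $\mu$
satisfy
\begin{equation}
  \label{eq:Maxwell}
  \eps\,\di_t E=\curl H\,,\quad \mu\,\di_t H=-\curl E
  \quad\text{in }\Omega\times\R\,,\qquad
  \nu\times E=f\quad\text{on }\di\Omega\times\R\,,
\end{equation}
where $f$ is tangential. We write both problems as
$M\di_tU=\Dcal U$, $\gamma_0U=f$, with
\begin{align*}
  U&=(u,v)\,,& M&=\operatorname{diag}(\kappa,\rho I)\,,&
  \gamma_0U&=u|_{\di\Omega}\,,& \gamma_1U&=\nu\cdot v\,,
  \qquad\text{or}\\
  U&=(E,H)\,,& M&=\operatorname{diag}(\eps,\mu)\,,&
  \gamma_0U&=\nu\times E\,,& \gamma_1U&=\nu\times(\nu\times H)\,.
\end{align*}
Let $\la\cdot,\cdot\ra$ be the bilinear $L^2(\Omega)$ pairing, and put
$\la U,Y\ra_M:=\la MU,Y\ra$. Green's formula reads
\begin{equation}
  \label{eq:Green}
  \la\Dcal U,Y\ra+\la U,\Dcal Y\ra
  =\int_{\di\Omega}(\gamma_0U\cdot\gamma_1Y+\gamma_1U\cdot\gamma_0Y)\dd s\,,
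\end{equation}
where boundary integrals are duality pairings of traces. The map
$\Theta$ that changes the sign of the second component of $U$ commutes
with $M$ and anticommutes with $\Dcal$.

We compare an unknown medium $M$ with a known background $M_0$, and a
subscript $0$ refers to the latter. The background coefficients are
scalar, positive and smooth on $\R^3$. The coefficients in $M$ are
measurable, and for some $\lambda\ge1$,
\begin{equation*}
  \lambda^{-1}I\le M\le\lambda I\,,\qquad
  \lambda^{-1}I\le M_0\le\lambda I\qquad\text{a.e.\ in }\Omega\,.
\end{equation*}
The \emph{scatterer} is the essential support
$D:=\supp(M-M_0)\subseteq\ol\Omega$. Except in
Corollary~\ref{cor:Uniqueness} we assume that $D\cap\Gamma=\emptyset$.

On $\{U\in L^2\mid \Dcal U\in L^2,\ \gamma_0U=0\}$ the operator
$\Dcal$ is skew-adjoint. Its range is closed, by Poincar\'e's
inequality for~\eqref{eq:Acoustic} and by~\cite{Web}
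for~\eqref{eq:Maxwell}. We denote its kernel, the space of static
fields, by $\Ncal$. On the same domain $\A:=M^{-1}\Dcal$ generates a
unitary group for $\la\cdot,\cdot\ra_M$. Let $\PP$ be the projection
onto $\Ncal$ that is orthogonal for this inner product. Since the
range is closed, we can fix $k_0>0$ such that $\A$ and $\A_0$ have no
spectrum in $\{0<|k|<2k_0\}$. In particular,
\begin{equation}
  \label{eq:Gap}
  2k_0\,\|(I-\PP)Y\|_M\le\|\A Y\|_M\,.
\end{equation}

We also need interior sources $F\in C_c^\infty(\Omega\times(0,\infty))$.
For an excitation $e=(f,F)$ let $U^e$ solve
\begin{equation*}
  M\di_tU^e=\Dcal U^e+F\,,\qquad\gamma_0U^e=f\,,\qquad
  U^e=0\ \text{ for }t\le0\,.
\end{equation*}
Subtracting a smooth extension of $f$ and using Duhamel's formula shows
that there is a unique solution, and that $U^e$ and $\Dcal U^e$ are
smooth in $t$ with values in $L^2$. We write $U^f$ or $U^F$ if the
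other part of $e$ is zero. The data of the inverse problem are given
by the response operator
\begin{equation*}
  \Lambda:\,f\mapsto\gamma_1U^f|_{\Gamma\times(0,2T)}\,.
\end{equation*}
In the acoustic case $\di_t\Lambda$ is the local Dirichlet-to-Neumann
map.

The background wave speed is $c_0=(\kappa_0\rho_0)^{-1/2}$ or
$c_0=(\eps_0\mu_0)^{-1/2}$. For an open set $W$, a point $x\in W$ and a
set $S$, let $\dist_W(x,S)$ be the infimum of the travel times
$\int|\gamma'|/c_0(\gamma)$ of all curves $\gamma$ from $S$ to $x$
that lie in $W$, except possibly for their initial point. We use
unique continuation in the following form.

\begin{proposition}
  \label{pro:UCP}
  Let $\omega\subseteq W\subseteq\R^3$ be open,
  $-\infty<t_1<t_2\le\infty$, and
  \begin{equation*}
    \mathcal{C}:=\{(x,t)\in W\times\R\mid
    t_1+\dist_W(x,\omega)<t<t_2-\dist_W(x,\omega)\}\,.
  \end{equation*}
  Consider weak solutions in $C((t_1,t_2);L^2(W))$.
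  \begin{itemize}
  \item[(a)] If $\kappa_0\di_t^2u=\dive(\rho_0^{-1}\nabla u)$, and
    $u=0$ in $\omega\times(t_1,t_2)$, then $u=0$ in $\mathcal{C}$.
  \item[(b)] If $M_0\di_tY=\Dcal Y$, and $\di_tY=0$ in
    $\omega\times(t_1,t_2)$, then $\di_tY=0$ in $\mathcal{C}$.
  \end{itemize}
\end{proposition}

\begin{proof}
  After mollification in time, $u$ and $\di_tY$ are smooth by elliptic
  regularity. Part (a) is then Tataru's theorem~\cite{Tat} (see
  also~\cite[Ch.~3]{KatKurLas}). For Maxwell's equations,
  $\di_tY=(E,H)$ is a solution with $\dive(\eps_0E)=\dive(\mu_0H)=0$,
  and (b) is~\cite[Thm.~4.5]{EINT} (see also~\cite[Cor.~1.2]{Ell}).
  In the acoustic case we may assume that $\omega$ is a ball. The first
  component of $Y$ is constant in $\omega\times(t_1,t_2)$, hence in
  $\mathcal{C}$ by (a), and so $\di_tY=0$ in $\mathcal{C}$.
\end{proof}

\section{The monotonicity test.}
\label{sec:Test}
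This section applies to both IBVP. A \emph{test set} is a compact set
$K\subseteq\ol\Omega\setminus\Gamma$. We write
\begin{equation*}
  \Ocal_T(K):=\{x\in\Omega\setminus K\mid
  \dist_{\Omega\setminus K}(x,\Gamma)<T\}\,,
\end{equation*}
and call $K$ \emph{admissible} if $\Ocal_T(K)=\Omega\setminus K$. The
measured form and the simulated form are
\begin{align}
  \label{eq:DefQ}
  \Q[f,g]&:=\int_0^{2T}\!\int_\Gamma
  \bigl((\Lambda-\Lambda_0)f\bigr)(t)\cdot g(2T-t)\dd s\dd t\,,\\
  \|e\|_{K,\tau}^2&:=\int_0^{2T}\!\int_K
  \mathrm{e}^{2\tau(T-t)}\,|\di_tU_0^e|^2\dd x\dd t\,,\qquad\tau\ge0\,.
  \notag
\end{align}
The \emph{monotonicity test} for $K$ with parameters $\alpha>0$ and
$\tau\ge0$ asks whether
\begin{equation}
  \label{eq:Test}
  -\alpha\|f\|_{K,\tau}^2\,\le\,\Q[f,f]\,\le\,\alpha\|f\|_{K,\tau}^2
  \qquad\text{for all boundary excitations }f\,.
\end{equation}
This is a time-domain counterpart of the linearized test for
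indefinite inclusions in~\cite{HarUll}. Only background waves have to
be simulated. Weights with $\tau>0$ are needed in
Section~\ref{subsec:Density} alone.

We extend $\Q$ to general excitations by
\begin{equation}
  \label{eq:VolumeQ}
  \Q[e,e']:=\int_0^{2T}
  \la(M-M_0)\di_tU^e(t),\Theta U_0^{e'}(2T-t)\ra\dd t\,.
\end{equation}

\begin{lemma}
  \label{lmm:Reciprocity}
  The form~\eqref{eq:VolumeQ} is symmetric. It agrees
  with~\eqref{eq:DefQ} for boundary excitations, and for interior
  sources
  \begin{equation}
    \label{eq:InteriorQ}
    \Q[F,G]=-\int_0^{2T}\la U^F(t)-U_0^F(t),\Theta G(2T-t)\ra\dd t\,.
  \end{equation}
\end{lemma}

\begin{proof}
  For $e'=(g,G)$ put
  \begin{equation*}
    b[e,e']:=\int_0^{2T}\Bigl(\int_\Gamma\gamma_1U^e(t)\cdot g(2T-t)\dd s
    -\la U^e(t),\Theta G(2T-t)\ra\Bigr)\dd t\,.
  \end{equation*}
  The fields $Z:=U^e-U_0^e$ and $Y(t):=\Theta U_0^{e'}(2T-t)$ satisfy
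  \begin{equation*}
    M_0\di_tZ=\Dcal Z-(M-M_0)\di_tU^e\,,\qquad
    M_0\di_tY=\Dcal Y-\Theta G(2T-t)\,,
  \end{equation*}
  with $\gamma_0Z=0$, $\gamma_0Y=g(2T-t)$ and $Z(0)=Y(2T)=0$.
  Integrating $\di_t\la Z,Y\ra_{M_0}$ over $(0,2T)$ and
  using~\eqref{eq:Green} gives $\Q=b-b_0$. The same computation for
  $\di_t\la U^e(t),\Theta U^{e'}(2T-t)\ra_M$ shows that $b$ is
  symmetric, and likewise $b_0$.
\end{proof}

\begin{remark}
  \label{rem:Indefinite}
  The form~\eqref{eq:DefQ} is semidefinite only if $\Lambda=\Lambda_0$.
  Indeed, let $t_*\le2T$ be maximal such that $(\Lambda-\Lambda_0)f=0$
  on $(0,t_*)$ for all $f$. Time invariance gives $\Q[g,g]=0$ for $g$
  supported in $t>T-t_*/2$. If $\Q$ is semidefinite, then $\Q[f,g]=0$
  for these $g$ and all $f$. Hence $t_*\ge T+t_*/2$, i.e.,
  $t_*=2T$.~\hfill$\lozenge$
\end{remark}

\begin{proposition}
  \label{pro:Necessity}
  If $D\subseteq K$, then
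  $|\Q[e,e']|\le4T\lambda^3\|e\|_{K,\tau}\|e'\|_{K,\tau}$ for all
  excitations $e,e'$ and all $\tau\ge0$. In
  particular,~\eqref{eq:Test} holds with $\alpha=4T\lambda^3$.
\end{proposition}

\begin{proof}
  Let $a_e(t):=\|\di_tU_0^e(t)\|_{L^2(K)}$. The field $Z=U^e-U_0^e$
  solves $M\di_tZ=\Dcal Z-(M-M_0)\di_tU_0^e$, so that
  $\|Z(t)\|_{L^2}\le\lambda^2\int_0^ta_e$. Hence
  $\|U^e(t)\|_{L^2(K)}\le2\lambda^2\int_0^ta_e$. Integrating by parts
  in~\eqref{eq:VolumeQ}, we find
  \begin{equation}
    \label{eq:Triangle}
    |\Q[e,e']|\le2\lambda^3\iint_{s,t>0,\ s+t<2T}a_e(s)\,a_{e'}(t)\dd s\dd t\,.
  \end{equation}
  On this triangle $\mathrm{e}^{\tau(T-s)}\mathrm{e}^{\tau(T-t)}\ge1$,
  and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Localizing the test in space}
For the converse we fix a test set $K$ and write
$W:=\Omega\setminus(K\cup D)$. We call $p\in\Omega\setminus K$
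\emph{accessible} if there are $z_j\in W$ with $z_j\to p$ and
$\sup_j\dist_W(z_j,\Gamma)<T$.

\begin{lemma}
  \label{lmm:Accessible}
  If $K$ is admissible and $D\not\subseteq K$, then $\Omega\cap\di D$
  contains an accessible point.
\end{lemma}

\begin{proof}
  Since $K$ is closed and $D$ is an essential support, there is
  $x\in D\cap\Omega\setminus K$. Join $\Gamma$ to $x$ in
  $\Omega\setminus K$ by a curve of travel time less than $T$, and take
  its first point in $D$.
\end{proof}

Given an accessible point $p$, we choose $0<\eta<T$ so small that the
travel time from $p$ to $K\cup\di\Omega$ exceeds $4\eta$, and that $p$
lies in the closure of the open set
\begin{equation}
  \label{eq:DefOmega}
  \omega:=\{z\in W\mid\dist_W(z,\Gamma)<T-\eta,\
  \dist_\Omega(z,p)<\eta\}\,.
\end{equation}
For $F\in C_c^\infty(\omega\times\R)$ we define the \emph{final state}
\begin{equation*}
  \St F:=\int_\R\mathrm{e}^{-t\A}M^{-1}F(t)\dd t\,.
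\end{equation*}
Once the source has stopped, $U^F(t)=\mathrm{e}^{t\A}\St F$.
Integration by parts and the energy identity give
\begin{equation}
  \label{eq:Energy}
  \St\di_tF=\A\St F\,,\qquad
  \|\St F\|_M^2=2\int_\R\la F,U^F\ra\dd t\,.
\end{equation}

\begin{proposition}
  \label{pro:Local}
  If~\eqref{eq:Test} holds, then for all
  $F,G\in C_c^\infty(\omega\times(-\eta,\eta))$,
  \begin{equation}
    \label{eq:Local}
    \Bigl|\int_\R\la G,U^F-U_0^F\ra\dd t\Bigr|
    \le\alpha\lambda T\mathrm{e}^{-2\tau\eta}\,
    \|\A_0\St_0F\|_{M_0}\|\A_0\St_0G\|_{M_0}\,.
  \end{equation}
\end{proposition}

\begin{proof}
  Write $F_T:=F(\cdot-T)$. By Lemma~\ref{lmm:Runge} below there are
  boundary excitations $f_j$ with $\|f_j-F_T\|_{K\cup D,0}\to0$.
  Proposition~\ref{pro:Necessity}, applied to $K\cup D$, shows that
  $\Q$ is continuous in this seminorm, and so is $\|\cdot\|_{K,\tau}$.
  Therefore~\eqref{eq:Test} holds for $F_T$ in place of $f$.

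  By finite speed of propagation $U_0^{F_T}$ vanishes on $K$ for
  $t\le T+\eta$. At later times
  $\|\di_tU_0^{F_T}(t)\|_{M_0}=\|\A_0\St_0F\|_{M_0}$. Thus
  \begin{equation*}
    |\Q[F_T,F_T]|\le\alpha\lambda T\mathrm{e}^{-2\tau\eta}
    \|\A_0\St_0F\|_{M_0}^2\,.
  \end{equation*}
  Since $\Q$ is symmetric, polarization gives the corresponding bound
  for $\Q[F_T,G_T]$. It remains to use~\eqref{eq:InteriorQ} and to
  replace $G(t)$ by $\Theta G(-t)$. This replaces $\St_0G$ by
  $\Theta\St_0G$ and does not change $\|\A_0\St_0G\|_{M_0}$.
\end{proof}

The approximation result used above is a variant of the localization
in space from~\cite{GriSen}, and it rests on the same duality argument.

\begin{lemma}
  \label{lmm:Runge}
  Let $F$ be an interior source supported in
  $\{(x,t)\mid x\in W,\ t>\dist_W(x,\Gamma)\}$. Then there are boundary
  excitations $f_j$ with $\|f_j-F\|_{K\cup D,0}\to0$.
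\end{lemma}

\begin{proof}
  Let $\Psi\in L^2((K\cup D)\times(0,2T))$, extended by zero, be
  orthogonal to all $\di_tU_0^f$. We have to show that it is orthogonal
  to $\di_tU_0^F$. Delaying a boundary excitation gives another one.
  Hence we may convolve $\Psi$ in time with mollifiers supported in
  $(-\infty,0)$ and assume that it is smooth in $t$. Let $Y$ solve
  $M_0\di_tY=\Dcal Y+\Psi$ with $\gamma_0Y=0$ and $Y=0$ for $t\ge2T$.
  By~\eqref{eq:Green},
  \begin{equation*}
    -\int_0^\infty\la\Psi,\di_tU_0^{(f,F)}\ra\dd t
    =\int_0^\infty\Bigl(\int_\Gamma\di_tf\cdot\gamma_1Y\dd s
    +\la\di_tF,Y\ra\Bigr)\dd t
  \end{equation*}
  for every excitation. Taking boundary excitations shows that
  $\gamma_1Y$ is constant in time on $\Gamma\times(0,\infty)$, and
  hence zero there. Thus the extension of $Y$ by zero solves the
  homogeneous background equation for $t>0$ in the open set
  $W\cup\Gamma\cup(\R^3\setminus\ol\Omega)$.
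  Proposition~\ref{pro:UCP}(b) gives $\di_tY=0$ near $\supp F$, so that
  $\int\la\di_tF,Y\ra\dd t=0$.
\end{proof}

\subsection{Passing to zero frequency}
\label{subsec:Static}
We keep $p$, $\eta$ and $\omega$, and we let $B$ be a ball centered at
$p$ on which $\dist_\Omega(\cdot,p)<\eta/8$. For a field
$\Sigma\in C_c^\infty(\omega)$ we define
\begin{equation}
  \label{eq:DefN}
  N(\Sigma):=\sup\{\la\Sigma,Y\ra\mid
  \|Y\|_{M_0}\le1,\ \PP_0Y=0,\ \Dcal Y=0\text{ in }B\}\,.
\end{equation}
We write $\widehat F(k):=\int_\R\mathrm{e}^{-kt}F(t)\dd t$ and
$\Rcal(k):=(k-\A)^{-1}M^{-1}$. The function
\begin{equation*}
  \Xi_F(k):=\la\widehat F(-k),(\Rcal(k)-\Rcal_0(k))\widehat F(k)\ra
\end{equation*}
is holomorphic for $0<|k|<2k_0$. It depends on the response at all
times, but the test controls it nevertheless.

\begin{proposition}
  \label{pro:Static}
  Suppose that~\eqref{eq:Test} holds with $\tau=0$. There is $C>0$ with
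  the following property. For all $\Sigma\in C_c^\infty(\omega)$ and
  $\delta>0$ there exists $F\in C_c^\infty(\omega\times\R)$ such that
  \begin{equation*}
    \widehat F(0)=\Sigma\qquad\text{and}\qquad
    |\Xi_F(k)|\le C(N(\Sigma)+\delta)^2\quad\text{for }|k|=k_0\,.
  \end{equation*}
\end{proposition}

\begin{proof}
  We measure the radiation of a source in the background by
  \begin{equation*}
    \beta(F):=\|\A_0\St_0F\|_{M_0}^2+\|\A_0^2\St_0F\|_{M_0}^2\,.
  \end{equation*}
  We first bound $\Xi_F$ by $\beta(F)$, and then we find a source for
  which $\beta(F)$ is small. Constants do not depend on $F$, $\Sigma$
  or $\delta$.

  \emph{Step I:} \;
  Let $F\in C_c^\infty(\omega\times(-\eta/4,\eta/4))$.
  Applying~\eqref{eq:Energy} and~\eqref{eq:Local} to $F$ and to
  $\di_tF$ gives
  \begin{equation*}
    \bigl|\|\St F\|_M^2-\|\St_0F\|_{M_0}^2\bigr|+\|\A\St F\|_M^2
    \le C\beta(F)\,.
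  \end{equation*}
  Together with~\eqref{eq:Gap} for both media, this implies
  \begin{equation}
    \label{eq:States}
    \|(I-\PP)\St F\|_M^2+\|(I-\PP_0)\St_0F\|_{M_0}^2
    +\bigl|\|\PP\St F\|_M^2-\|\PP_0\St_0F\|_{M_0}^2\bigr|\le C\beta(F)\,.
  \end{equation}
  Consider the correlation $q(s):=\int_\R\la F(t-s),U^F(t)\ra\dd t$.
  It vanishes for $s\le-\eta/2$, and it equals
  $\la\St F,\mathrm{e}^{s\A}\St F\ra_M$ for $s\ge\eta/2$. For
  $\operatorname{Re}k>0$ its Laplace transform is therefore
  \begin{equation}
    \label{eq:Laplace}
    \la\widehat F(-k),\Rcal(k)\widehat F(k)\ra
    =\int_{-\eta/2}^{\eta/2}\mathrm{e}^{-ks}q(s)\dd s
    +\mathrm{e}^{-k\eta/2}
    \la\St F,(k-\A)^{-1}\mathrm{e}^{\eta\A/2}\St F\ra_M\,.
  \end{equation}
  By analytic continuation this identity also holds on $|k|=k_0$.
  There the last pairing differs from $k^{-1}\|\PP\St F\|_M^2$ by at
  most $k_0^{-1}\|(I-\PP)\St F\|_M^2$. Moreover,~\eqref{eq:Local} with
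  $G=F(\cdot-s)$ gives $|q(s)-q_0(s)|\le C\beta(F)$ for $|s|\le\eta/2$.
  Subtracting the identities~\eqref{eq:Laplace} for the two media and
  using~\eqref{eq:States}, we obtain
  \begin{equation}
    \label{eq:XiBeta}
    |\Xi_F(k)|\le C\beta(F)\qquad\text{for }|k|=k_0\,.
  \end{equation}

  \emph{Step II:} \;
  Let $\mathcal I:=(-\eta/8,\eta/8)$, fix
  $\phi\in C_c^\infty(\mathcal I)$ with integral one, and put
  $F_1:=\phi(t)\Sigma$. Let $Y$ be the projection of $\St_0F_1$ onto the
  orthogonal complement of
  \begin{equation*}
    \Ncal+\{\St_0\di_tG\mid G\in C_c^\infty(\omega\times\mathcal I)\}
  \end{equation*}
  with respect to $\la\cdot,\cdot\ra_{M_0}$. For every source $F$ we
  have
  $\la\St_0F,Y\ra_{M_0}=\int\la F(t),\mathrm{e}^{t\A_0}Y\ra\dd t$.
  Hence the time derivative of $\mathrm{e}^{t\A_0}Y$ vanishes in
  $\omega\times\mathcal I$. Since $p\in\ol\omega$,
  Proposition~\ref{pro:UCP}(b) shows that it vanishes near
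  $B\times\{0\}$, so that $\Dcal Y=0$ in $B$. Consequently
  \begin{equation*}
    \|Y\|_{M_0}^2=\la\St_0F_1,Y\ra_{M_0}=\la\Sigma,Y\ra
    \le N(\Sigma)\|Y\|_{M_0}\,.
  \end{equation*}
  By the definition of $Y$ there is thus a source $F_2=F_1+\di_tG$
  supported in $\omega\times\mathcal I$ with
  $\|(I-\PP_0)\St_0F_2\|_{M_0}\le N(\Sigma)+\delta$. The convolution in
  time $F:=\phi*F_2$ is supported in $\omega\times(-\eta/4,\eta/4)$. It
  satisfies $\widehat F(0)=\Sigma$ and
  \begin{equation*}
    \A_0^j\St_0F=\int_\R\phi^{(j)}(s)\,\mathrm{e}^{-s\A_0}
    (I-\PP_0)\St_0F_2\dd s\,,\qquad j=1,2\,.
  \end{equation*}
  Hence $\beta(F)\le C(N(\Sigma)+\delta)^2$, and~\eqref{eq:XiBeta}
  gives the claim.
\end{proof}

\section{Shape reconstruction for the acoustic wave equation.}
\label{sec:Acoustic}
We now turn to~\eqref{eq:Acoustic}. No sign is imposed on any contrast
in this section.

\subsection{Arbitrary wave speeds}
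Here $\rho=\rho_0=1$, $\kappa=c^{-2}$ and $\kappa_0=c_0^{-2}$, so that
$D=\supp(c-c_0)$.

\begin{theorem}
  \label{thm:Speed}
  Let $\rho=\rho_0=1$, and let $K$ be an admissible test set. The
  following statements are equivalent.
  \begin{itemize}
  \item[(a)] $D\subseteq K$.
  \item[(b)] The test~\eqref{eq:Test} holds with $\alpha=4T\lambda^3$
    for all $\tau\ge0$.
  \item[(c)] The test~\eqref{eq:Test} holds with $\tau=0$ for some
    $\alpha>0$.
  \end{itemize}
\end{theorem}

\begin{proof}
  In view of Proposition~\ref{pro:Necessity} we only have to show that
  (c) implies (a). Suppose that (c) holds and $D\not\subseteq K$. Take
  an accessible point $p\in D$ from Lemma~\ref{lmm:Accessible}, and
  $\omega$ and $B$ as in Section~\ref{subsec:Static}. Let $B'$ be the
  ball around $p$ with half the radius of $B$, and let
  $\chi\in C_c^\infty(B)$ be equal to one on $B'$. For a vector field
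  $b\in C_c^\infty(\omega)$ put $\Sigma:=(0,b)$, and let
  $h\in H_0^1(\Omega)$ solve $-\Delta h=\dive b$.

  \emph{Step I:} \;
  We estimate $N(\Sigma)$. Here $\Ncal=\{(0,v)\mid\dive v=0\}$. Hence
  the second component of a field $Y$ as in~\eqref{eq:DefN} is
  $\nabla\theta$, where $\theta\in H_0^1(\Omega)$ is harmonic in $B$
  and $\|\nabla\theta\|_{L^2}\le1$. Therefore
  \begin{equation*}
    \la\Sigma,Y\ra=-\la\nabla h,\nabla\theta\ra
    =-\la\nabla((1-\chi)h),\nabla\theta\ra\,,
  \end{equation*}
  and $N(\Sigma)\le C\|h\|_{H^1(\Omega\setminus\ol{B'})}$.

  \emph{Step II:} \;
  Let $F=(F^{(1)},F^{(2)})$ be any source with $\widehat F(0)=\Sigma$.
  The first component $u(k)\in H_0^1(\Omega)$ of
  $\Rcal(k)\widehat F(k)$ solves
  \begin{equation*}
    (k^2\kappa-\Delta)u(k)=k\widehat F^{(1)}(k)+\dive\widehat F^{(2)}(k)\,.
  \end{equation*}
  Thus $u$ is holomorphic at $k=0$ with $u(0)=h$, and the same holds for
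  its background counterpart $u_0$. We have
  $\Rcal(k)-\Rcal_0(k)=-k\Rcal_0(k)(M-M_0)\Rcal(k)$, and the transpose
  of $\Rcal_0(k)$ is $-\Rcal_0(-k)$. This gives
  \begin{equation*}
    \Xi_F(k)=k\int_\Omega(\kappa-\kappa_0)\,u_0(-k)\,u(k)\dd x\,,
    \qquad\Xi_F'(0)=\int_\Omega(\kappa-\kappa_0)h^2\dd x\,.
  \end{equation*}
  We apply Cauchy's estimate to the sources from
  Proposition~\ref{pro:Static} and let $\delta\to0$. By Step~I,
  \begin{equation*}
    \Bigl|\int_\Omega(\kappa-\kappa_0)h^2\dd x\Bigr|
    \le C\|h\|_{H^1(\Omega\setminus\ol{B'})}^2\,.
  \end{equation*}
  Lemma~\ref{lmm:Harmonic} below now shows that $p\notin D$, a
  contradiction.
\end{proof}

The next lemma takes the place of a definiteness assumption. It is a
variant of the local step in~\cite{DKSU}, with multipoles instead of
exponential solutions.

\begin{lemma}
  \label{lmm:Harmonic}
  Let $B'=B(p,R)\Subset\Omega$, let $V\in L^\infty(\Omega)$ be real, and
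  let $\omega\subseteq\Omega$ be an open set with $p\in\ol\omega$ on
  which $V=0$. Suppose that
  $|\int Vh^2|\le C\|h\|^2_{H^1(\Omega\setminus\ol{B'})}$ whenever
  $h\in H_0^1(\Omega)$ and $-\Delta h=\dive b$ for a real field
  $b\in C_c^\infty(\omega)$. Then $p\notin\supp V$.
\end{lemma}

\begin{proof}
  Assume that $p\in\supp V$. We choose the origin in
  $\omega\cap B(p,R/3)$, denote its Euclidean distance to $\supp V$ by
  $r$, and put $R_1:=2R/3$. Then $0<r<R_1$ and $B(0,R_1)\subseteq B'$.
  We show that $V=0$ in $B(0,\sqrt{rR_1})$, which contradicts the
  definition of $r$.

  Let $\zeta=a+\mathrm{i}a'$ with orthonormal $a,a'\in\R^3$, and write
  $\theta=x/|x|$. For $l\ge1$ the multipole
  \begin{equation*}
    m_{l,\zeta}(x):=(\zeta\cdot\theta)^l|x|^{-l-1}
  \end{equation*}
  is harmonic for $x\ne0$ and has no flux through spheres around the
  origin. Let $w_{l,\zeta}$ be the harmonic function in $\Omega$ with
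  the same values on $\di\Omega$. Then
  \begin{equation*}
    \|w_{l,\zeta}\|_{H^1(\Omega)}
    +\|m_{l,\zeta}\|_{H^1(\Omega\setminus\ol{B'})}\le C\,l\,R_1^{-l}\,,
    \qquad\|m_{l,\zeta}\|_{L^2(\supp V)}\le Cr^{-l}\,.
  \end{equation*}
  Let $\psi$ be smooth, equal to one near the origin, and supported in
  a ball that is centered there and contained in $\omega\cap B'$. The
  Laplacian of $(1-\psi)m_{l,\zeta}-w_{l,\zeta}\in H_0^1(\Omega)$ is
  supported in this ball and has mean zero. So it is the divergence of
  a field in $C_c^\infty(\omega)$, and the hypothesis applies to the
  real and imaginary parts. Polarizing, and estimating the terms that
  contain $w_{l,\zeta}$ directly, we obtain for every $j\ge0$ that
  \begin{equation}
    \label{eq:Products}
    \Bigl|\int V\,m_{l+j,\zeta}\,m_{l,\ol\zeta}\dd x\Bigr|
    \le C_j\,l^2\,(rR_1)^{-l}\qquad\text{uniformly in }l\ge1
    \text{ and }\zeta\,.
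  \end{equation}

  The angular part of this product is
  $g(\theta):=(\zeta\cdot\theta)^j|\zeta\cdot\theta|^{2l}$. Under
  rotations about the axis $a\times a'$ it transforms like
  $(\zeta\cdot\theta)^j$. Its projection onto the spherical harmonics
  of degree $j$ is therefore $c_{l,j}(\zeta\cdot\theta)^j$, where
  \begin{equation*}
    c_{l,j}=\frac{\int_{S^2}|\zeta\cdot\theta|^{2l+2j}\dd\theta}
    {\int_{S^2}|\zeta\cdot\theta|^{2j}\dd\theta}\,,\qquad
    \lim_{l\to\infty}c_{l,j}^{1/l}=1\,.
  \end{equation*}
  This projection is the average of the rotations of $g$ over $SO(3)$,
  weighted with $2j+1$ times the character of degree $j$.
  Since~\eqref{eq:Products} holds for all rotations of $\zeta$, we
  conclude that
  \begin{equation*}
    \limsup_{l\to\infty}\Bigl|\int V(x)(\zeta\cdot\theta)^j
    |x|^{-j-2}\,|x|^{-2l}\dd x\Bigr|^{1/l}\le(rR_1)^{-1}\,.
  \end{equation*}
  Lemma~\ref{lmm:Moments}, applied in the variable $|x|^{-2}$, gives
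  $\int_{S^2}V(s\theta)(\zeta\cdot\theta)^j\dd\theta=0$ for a.e.\
  $s<\sqrt{rR_1}$. The functions $(\zeta\cdot\theta)^j$ span all
  spherical harmonics, so $V=0$ in $B(0,\sqrt{rR_1})$.
\end{proof}

If the recording time is too short to surround the scatterer, the test
recovers the part of its exterior that has been reached.

\begin{corollary}
  \label{cor:Shape}
  Let $\rho=\rho_0=1$. For every $T>0$, the set $\Ocal_T(D)$ is the
  union of the sets $\Omega\setminus K$, where $K$ runs through the
  admissible test sets that pass~\eqref{eq:Test} with $\tau=0$ and
  $\alpha=4T\lambda^3$.
\end{corollary}

\begin{proof}
  Any such $K$ contains $D$, so
  $\Omega\setminus K=\Ocal_T(K)\subseteq\Ocal_T(D)$. Conversely,
  $\ol\Omega\setminus(\Ocal_T(D)\cup\Gamma)$ is an admissible test set
  that contains $D$.
\end{proof}

\begin{corollary}
  \label{cor:Uniqueness}
  Let $\rho=\rho_0=1$, and allow $D$ to meet $\Gamma$. If
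  $\Lambda=\Lambda_0$, then $c=c_0$ a.e.\ in
  $\{x\in\Omega\mid\dist_\Omega(x,\Gamma)<T\}$.
\end{corollary}

\begin{proof}
  If $D\cap\Gamma=\emptyset$, then Corollary~\ref{cor:Shape} gives
  $\Ocal_T(D)=\Ocal_T(\emptyset)$, which is the claim. In general, let
  $\dist_\Omega(x,\Gamma)<T$. We push a small piece of $\Gamma$ outward
  and obtain a smooth domain $\widetilde\Omega\supset\Omega$ such that
  $\di\Omega\cap\widetilde\Omega\Subset\Gamma$ and
  $\dist_{\widetilde\Omega}(x,\widetilde\Gamma)<T$, where
  $\widetilde\Gamma:=\di\widetilde\Omega\setminus\di\Omega$. We extend
  $c$ by $c_0$. A background wave in $\widetilde\Omega$ that is excited
  on $\widetilde\Gamma$ induces a smooth excitation on $\Gamma$. If we
  replace it inside $\Omega$ by the true wave with this excitation,
  then both traces still match for $t<2T$, and we obtain the true wave
  in $\widetilde\Omega$. So the responses on $\widetilde\Gamma$ agree,
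  and the first case shows that $x\notin D$.
\end{proof}

\begin{remark}
  The time in Corollary~\ref{cor:Uniqueness} is optimal. If
  $\dist_\Omega(\cdot,\Gamma)\ge T$ on $D\cap\Omega$, then finite speed
  of propagation and~\eqref{eq:Triangle} with $K=D$ give
  $\Lambda=\Lambda_0$.~\hfill$\lozenge$
\end{remark}

\subsection{Arbitrary densities}
\label{subsec:Density}
If $\rho$ is unknown too, then the static problem is no longer linear
in the contrast, and we argue differently. We call a straight line
\emph{free} for a compact set $K\subset\R^3$ if it can be moved
continuously, without meeting $K$, to lines arbitrarily far from the
origin. Let $\hull K$ be the complement of the union of all free lines.
It contains $K$ and lies in the convex hull of $K$, and it is disjoint
from every plane that misses $K$. For connected $\di\Omega$ we put
\begin{equation*}
  T_*:=\diam\Omega+\max_{x\in\di\Omega}\dist_{\di\Omega}(x,\Gamma)\,,
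\end{equation*}
where $\dist_{\di\Omega}$ is the intrinsic distance on the boundary.

\begin{theorem}
  \label{thm:Density}
  Suppose that $\kappa_0=\rho_0=1$, that $\di\Omega$ is connected, that
  $D\subset\Omega$, and that $T>T_*$. If a compact set $K\subset\Omega$
  passes~\eqref{eq:Test} with one $\alpha>0$ for all $\tau\ge0$, then
  $\hull D\subseteq\hull K$. Consequently, $\hull D$ is the
  intersection of the hulls of all such $K$. In particular,
  $\Lambda=\Lambda_0$ implies $\kappa=\rho=1$ a.e.
\end{theorem}

\begin{proof}
  Let $\ell_s$, $0\le s\le1$, be a continuous family of lines that miss
  $K$, with $\ell_0\cap\ol\Omega=\emptyset$. We have to show that none
  of them meets $D$. Otherwise there is a first parameter $s_*>0$ with
  $\ell_{s_*}\cap D\ne\emptyset$. Let $p$ be an extreme point of
  $\ell_{s_*}\cap D$, so that one of the open rays of $\ell_{s_*}$
  issuing from $p$ misses $K\cup D$.

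  Every point $z\in\Omega$ on this ray, or on a line $\ell_s$ with
  $s<s_*$, satisfies $\dist_W(z,\Gamma)\le T_*$. Indeed, we can follow
  the line up to a thin collar of $\di\Omega$ and continue in the
  collar. Hence $p$ is accessible. We take $\eta<T-T_*$
  in~\eqref{eq:DefOmega}. Then $p+a\in\omega$ for every sufficiently
  short vector $a\ne0$ in the direction of the ray, and $p-a$ is a
  limit of points of $\omega$ that lie on the lines $\ell_s$, $s<s_*$.
  As $\omega$ is open, a small perturbation of $a$ gives
  $p\pm a\in\omega$. Lemma~\ref{lmm:Midpoint} below yields $p\notin D$,
  a contradiction.

  The remaining statements follow because $K=D$ passes the test by
  Proposition~\ref{pro:Necessity}, and $K=\emptyset$ passes it if
  $\Lambda=\Lambda_0$.
\end{proof}

It remains to prove the local statement on which this argument rests.

\begin{lemma}
  \label{lmm:Midpoint}
  Let $\kappa_0=\rho_0=1$, and suppose that~\eqref{eq:Test} holds with
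  one $\alpha$ for all $\tau\ge0$. Let $p$ be accessible and $\omega$ as
  in~\eqref{eq:DefOmega}. If $p\pm a\in\omega$ for some $a\ne0$, then
  $p\notin D$.
\end{lemma}

\begin{proof}
  Let $L:=-\kappa^{-1}\dive(\rho^{-1}\nabla\,\cdot\,)$ with Dirichlet
  boundary condition. It is self-adjoint for the inner product
  $\la\cdot,\cdot\ra_\kappa$ of $L^2(\Omega;\kappa\dd x)$. We write
  $\mathsf C(t):=\cos(t\sqrt L)$, so that $\mathsf C(t)g$ is the first
  component of $\mathrm{e}^{t\A}(g,0)$. Letting $\tau\to\infty$
  in~\eqref{eq:Local}, and recalling that $\kappa=1$ in $\omega$, we
  obtain
  \begin{equation}
    \label{eq:NoEcho}
    \la\mathsf C(t)g,g'\ra_\kappa=\la\mathsf C_0(t)g,g'\ra\qquad
    \text{for }g,g'\in L^2(\omega)\,,\ |t|<2\eta\,.
  \end{equation}

  \emph{Step I:} \;
  We construct an isometry. By~\eqref{eq:NoEcho} and the identity
  $2\mathsf C(t)\mathsf C(s)=\mathsf C(t+s)+\mathsf C(t-s)$, the
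  assignment
  \begin{equation*}
    \J:\,\mathsf C_0(t)g\mapsto\mathsf C(t)g\,,\qquad
    g\in L^2(\omega)\,,\ |t|<\eta\,,
  \end{equation*}
  extends to a linear isometry on the closed span of these functions.
  It fixes $L^2(\omega)$, and hence $\J\varphi=\varphi$ in $\omega$ for
  all $\varphi$ in its domain. If $B(z,\delta)\subseteq\omega$ and
  $\delta<r\le\eta$, then
  \begin{equation}
    \label{eq:Span}
    L^2(B(z,r))\subseteq\ol{\operatorname{span}}\,\{\mathsf C_0(t)g\mid
    g\in L^2(B(z,\delta)),\ 0\le t<r-\delta\}\,.
  \end{equation}
  Indeed, a function $\psi$ orthogonal to the right-hand side vanishes
  in $B(z,r)$, by Proposition~\ref{pro:UCP}(a) applied to
  $\mathsf C_0(t)\psi$.

  We fix a ball $B_1$ centered at $p$ with $B_1\pm a\subseteq\omega$
  and $B_1\subseteq B(z,\eta/2)$ for some $z\in\omega$. For
  $\varphi\in C_c^\infty(B_1)$ and $|s|<\eta/2$, the product identity
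  and~\eqref{eq:Span} give
  $\mathsf C(s)\J\varphi=\J\mathsf C_0(s)\varphi$. Differentiating twice
  at $s=0$ shows that $\J\varphi\in H_0^1(\Omega)$ and
  \begin{equation}
    \label{eq:Intertwine}
    \dive(\rho^{-1}\nabla\J\varphi)=\kappa\,\J\Delta\varphi\in L^2(\Omega)\,.
  \end{equation}
  Since the dimension is three, the De Giorgi--Nash--Moser
  estimate~\cite[Thm.~8.24]{GilTru} implies that $\J\varphi$ is
  continuous in $\Omega$ with $|\J\varphi(x)|\le C_x\|\varphi\|_{H^2}$.
  So $\varphi\mapsto\J\varphi(x)$ defines a distribution
  $\J_x\in H^{-2}(B_1)$ for each $x\in\Omega$.

  \emph{Step II:} \;
  We claim that for distinct $z_1,z_2\in\omega$ and $r:=|z_1-z_2|/2$,
  \begin{equation}
    \label{eq:Disjoint}
    \J\varphi_1\cdot\J\varphi_2=0\quad\text{a.e.}\qquad
    \text{for all }\varphi_i\in L^2(B(z_i,r))\,.
  \end{equation}
  Let $\delta<r$ be so small that $B(z_i,\delta)\subseteq\omega$, and
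  put $d:=2(r-\delta)<2\eta$. Take $g_i\in L^2(B(z_i,\delta))$, and let
  $u_i(t):=\mathsf C(t)g_i$ for $t\ge0$. The Laplace transform of $u_i$
  is $\widehat u_i(k)=k(L+k^2)^{-1}g_i$. For $k\ge1$ this resolvent
  preserves positivity, so that
  \begin{equation*}
    \int_\Omega\kappa\,|\widehat u_1(k)\,\widehat u_2(k)|\dd x
    \le\int_0^\infty\!\!\int_0^\infty\mathrm{e}^{-k(t+s)}
    \bigl\la\mathsf C(t)|g_1|,\mathsf C(s)|g_2|\bigr\ra_\kappa\dd t\dd s
    \le C\mathrm{e}^{-kd}\,.
  \end{equation*}
  Here we used that the pairing is bounded, and that it vanishes for
  $t+s<d$ by~\eqref{eq:NoEcho} and finite speed of propagation in the
  background.

  The product $\widehat u_1\widehat u_2$ is the Laplace transform of
  the time convolution $u_1*u_2$, which is continuous and of at most
  linear growth with values in $L^1(\Omega)$. We pair it with bounded
  functions of $x$ and apply Lemma~\ref{lmm:Moments} in the variable
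  $\mathrm{e}^{-t}$. This gives $u_1*u_2=0$ for $t<d$. By Titchmarsh's
  convolution theorem~\cite{Tit}, for a.e.\ $x$ there are numbers
  $t_i(x)\ge0$ with $t_1(x)+t_2(x)\ge d$ such that $u_i(t,x)=0$ for
  a.e.\ $t<t_i(x)$. Hence $u_1(t)u_2(s)=0$ in $L^1(\Omega)$ for a.e.\
  $(t,s)$ with $t+s<d$, and by continuity for all of them.
  Now~\eqref{eq:Disjoint} follows from~\eqref{eq:Span}.

  \emph{Step III:} \;
  We show that $\J$ is a weighted composition operator. Let
  $y_1\ne y_2$ be points of $B_1$, numbered so that
  $a\cdot(y_2-y_1)\ge0$. Then $z_1:=y_1-a$ and $z_2:=y_2+a$ lie in
  $\omega$, and $r=|z_1-z_2|/2>|a|$. Thus $y_i\in B(z_i,r)$.
  By~\eqref{eq:Disjoint} and continuity, no $\J_x$ has both $y_1$ and
  $y_2$ in its support. In three dimensions, a distribution in $H^{-2}$
  that is supported at one point is a multiple of a Dirac measure.
  Hence there are $w(x)\in\R$ and $\pi(x)\in B_1$ such that
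  \begin{equation*}
    \J\varphi(x)=w(x)\,\varphi(\pi(x))\qquad
    \text{for all }\varphi\in C_c^\infty(B_1)\,.
  \end{equation*}
  In $\omega\cap B_1$ we have $w=1$ and $\pi(x)=x$.

  Let $\chi\in C_c^\infty(B_1)$ be equal to one near $p$. The functions
  $\J\chi$ and $\J(y^i\chi)$, where $y^i$ are the coordinates, are
  continuous and in $H^1$. Since $p\in\ol\omega$, their values at $p$
  are $1$ and $p^i$. So there is a ball $B_2\subseteq B_1$ around $p$ on
  which $\pi^i=\J(y^i\chi)/\J\chi$, the map $\pi$ takes values in the
  interior of $\{\chi=1\}$, and $w=\J\chi\in[1/2,2]$. In particular, $w$
  and $\pi$ are continuous and in $H^1(B_2)$.

  For smooth $\varphi$ we apply~\eqref{eq:Intertwine} to $\chi$ and to
  $\chi\varphi$. We test the first equation with
  $w(\varphi\circ\pi)\psi$ and the second with $w\psi$, where
  $\psi\in C_c^\infty(B_2)$, and subtract. This shows that, in $B_2$,
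  \begin{equation}
    \label{eq:Morphism}
    \dive(\rho^{-1}\nabla w)=0\,,\qquad
    \dive\bigl(\rho^{-1}w^2\nabla(\varphi\circ\pi)\bigr)
    =\kappa w^2\,(\Delta\varphi)\circ\pi\,.
  \end{equation}
  The choices $\varphi=y^i$ and $\varphi=y^iy^j$ give
  \begin{equation}
    \label{eq:Conformal}
    \nabla\pi^i\cdot\nabla\pi^j=\kappa\rho\,\delta_{ij}\qquad
    \text{a.e.\ in }B_2\,.
  \end{equation}
  Thus $\pi$ is Lipschitz in $B_2$ with constant $\lambda$.

  \emph{Step IV:} \;
  We show that $\pi$ is the identity in $B_2$. Since $\J$ is an
  isometry, the set $B_2\cap\pi^{-1}(B(y,s))$ has volume at most $Cs^3$
  whenever $B(y,2s)\Subset B_1$. For small $s$ it contains the balls of
  radius $s/\lambda$ around any given finite set of preimages of $y$.
  Hence $\pi|_{B_2}$ has finite fibers.

  Given $x\in B_2$, we can therefore find arbitrarily small balls
  $B_3\Subset B_2$ around $x$ such that the distance $2\delta$ from
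  $\pi(x)$ to $\pi(\di B_3)$ is positive. Suppose that some
  $y\in B(\pi(x),\delta)$ does not belong to $\pi(B_3)$.
  By~\eqref{eq:Morphism} the function $|\pi-y|^{-1}$ then solves a
  homogeneous uniformly elliptic equation in $B_3$. It is larger than
  $1/\delta$ at $x$ and smaller than $1/\delta$ on $\di B_3$, which
  contradicts the maximum principle. So $\pi|_{B_2}$ is open.

  A continuous, discrete and open map from a domain of $\R^3$ to $\R^3$
  is either sense-preserving or sense-reversing~\cite{Vai}. Since $\pi$
  is the identity on the nonempty open set $\omega\cap B_2$, its
  Jacobian determinant is nonnegative a.e. By Liouville's theorem in
  the form due to Gehring and Reshetnyak~\cite[Ch.~5]{IwaMar}, a
  $W^{1,3}$ map on a domain of $\R^3$ with nonnegative Jacobian
  determinant and a.e.\ conformal differential is constant or a
  M\"obius transformation. Hence~\eqref{eq:Conformal} gives $\pi(x)=x$
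  and $\kappa\rho=1$ in $B_2$.

  Finally,~\eqref{eq:Morphism} with $\varphi=y^i$ shows that
  $\rho^{-1}w^2$ is constant in $B_2$, and thus equal to one. The first
  equation in~\eqref{eq:Morphism} becomes $\Delta(1/w)=0$. As $w=1$ in
  $\omega\cap B_2$, we conclude that $w=\rho=\kappa=1$ in $B_2$.
\end{proof}

\section{Shape reconstruction for the Maxwell equations.}
\label{sec:Maxwell}
Anisotropic media that arise from the background by an interior change
of variables are invisible, so some condition on the scatterer is
necessary for~\eqref{eq:Maxwell}. We call $p\in\Omega$ a
\emph{definite point} if at least one of the contrasts $\eps-\eps_0$
and $\mu-\mu_0$ has the following two properties. Its support contains
$p$, and in some neighborhood of $p$ it is either a.e.\ positive
semidefinite or a.e.\ negative semidefinite.

\begin{theorem}
  \label{thm:Maxwell}
  Suppose that every point of $\Omega\cap\di D$ is a definite point.
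  Then, for~\eqref{eq:Maxwell} and every admissible test set $K$, the
  statements (a)--(c) of Theorem~\ref{thm:Speed} are equivalent.
  Moreover, $\Ocal_T(D)$ is given by the formula in
  Corollary~\ref{cor:Shape}.
\end{theorem}

\begin{proof}
  As before, it suffices to show that (c) implies (a). Otherwise
  Lemma~\ref{lmm:Accessible} provides an accessible definite point $p$.
  We take $\omega$ and $B$ as in Section~\ref{subsec:Static}. The
  kernel splits as $\Ncal=\Ncal_E\times\Ncal_H$. Both factors are closed
  subspaces of $L^2$ that consist of curl-free fields and contain
  $\nabla H_0^1(\Omega)$. We use no other property of them, and so we
  may assume that the contrast in question is $\eps-\eps_0$. Let
  $B'\Subset B$ be a ball around $p$ on which it is semidefinite, and
  let $\chi\in C_c^\infty(B)$ be equal to one on $B'$.

  For a field $J\in L^2(\Omega)$ let $E_J\in\Ncal_E$ be the static field
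  defined by
  \begin{equation*}
    \la\eps E_J,E'\ra=\la J,E'\ra\qquad\text{for all }E'\in\Ncal_E\,,
  \end{equation*}
  and let $E_J^0$ be its background counterpart. Then
  $\PP M^{-1}(J,0)=(E_J,0)$.

  \emph{Step I:} \;
  Let $J\in C_c^\infty(\omega\cap B')$ and $\Sigma:=(J,0)$. The first
  component $Y_E$ of a field $Y$ as in~\eqref{eq:DefN} is curl-free in
  $B$. So $Y_E=\nabla\theta$ in $B$ with $\|\theta\|_{H^1(B)}\le C$.
  Since $\la\eps_0E_J^0,Y_E\ra=0$, we have
  \begin{equation*}
    \la J,Y_E\ra=\la J,\nabla(\chi\theta)\ra
    =\la\eps_0E_J^0,\nabla(\chi\theta)-Y_E\ra\,.
  \end{equation*}
  The last factor vanishes in $B'$, and hence
  $N(\Sigma)\le C\|E_J^0\|_{L^2(\Omega\setminus B')}$. The resolvent
  $\Rcal(k)$ has a simple pole at zero with residue $\PP M^{-1}$. If
  $\widehat F(0)=\Sigma$, the residue of $\Xi_F$ is therefore
  $\la J,E_J-E_J^0\ra$, and Proposition~\ref{pro:Static} gives
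  \begin{equation}
    \label{eq:StaticTest}
    |\la J,E_J-E_J^0\ra|\le C\|E_J^0\|_{L^2(\Omega\setminus B')}^2\,.
  \end{equation}

  \emph{Step II:} \;
  The number $\la J,E_J\ra$ is the maximum of
  $2\la\eps_0E_J^0,E'\ra-\la\eps E',E'\ra$ over $E'\in\Ncal_E$. We get a
  lower bound by inserting $E'=E_J^0$, and an upper bound by maximizing
  over all of $L^2$. These are the familiar static monotonicity
  relations (cf.~\cite{HarUll})
  \begin{equation*}
    \la(\eps_0-\eps)E_J^0,E_J^0\ra\le\la J,E_J-E_J^0\ra
    \le\la\eps_0\eps^{-1}(\eps_0-\eps)E_J^0,E_J^0\ra\,.
  \end{equation*}
  We use the first one if $\eps\le\eps_0$ in $B'$, and the second one if
  $\eps\ge\eps_0$ in $B'$. With $|\eps-\eps_0|$ denoting the matrix
  absolute value,~\eqref{eq:StaticTest} yields in both cases
  \begin{equation}
    \label{eq:Domination}
    \int_{B'}|\eps-\eps_0|E_J^0\cdot E_J^0\dd x
    \le C\|E_J^0\|_{L^2(\Omega\setminus B')}^2\qquad
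    \text{for all }J\in C_c^\infty(\omega\cap B')\,.
  \end{equation}

  \emph{Step III:} \;
  We apply localized potentials as in~\cite{Geb}. Let $x\in B'$. Near
  $x$ the equation $\dive(\eps_0\nabla\varphi)=0$ has three solutions
  with linearly independent gradients. Let $B''\Subset B'$ be a ball
  around $x$ such that this is true near $\ol{B''}$ and such that
  $\omega':=(\omega\cap B')\setminus\ol{B''}$ is not empty. We extend one
  of these solutions to $\varphi\in C_c^\infty(B')$, and choose
  $\Phi\in C_c^\infty(B')$ with $\curl\Phi=\eps_0\nabla\varphi$ near
  $\ol{B''}$. Then $J':=\eps_0\nabla\varphi-\curl\Phi$ is supported in
  $B'\setminus\ol{B''}$, and $E_{J'}^0=\nabla\varphi$.

  Let $S:=B''\cup(\Omega\setminus B')$, and suppose that
  $\Psi\in L^2(S)$ is orthogonal to $E_J^0$ for all
  $J\in C_c^\infty(\omega')$. Since
  $\la\Psi,E_J^0\ra=\la J,E_\Psi^0\ra$, the field $E_\Psi^0$ vanishes in
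  $\omega'$. In the connected set $B'\setminus\ol{B''}$ it is locally
  the gradient of a solution of $\dive(\eps_0\nabla\,\cdot\,)=0$, so it
  vanishes there by elliptic unique continuation. Thus
  $\la\Psi,\nabla\varphi\ra=\la J',E_\Psi^0\ra=0$. This shows that
  $\nabla\varphi$ is a limit in $L^2(S)$ of fields $E_J^0$ with
  $J\in C_c^\infty(\omega')$.

  As $\nabla\varphi=0$ outside $B'$,~\eqref{eq:Domination} implies
  $(\eps-\eps_0)\nabla\varphi=0$ a.e.\ in $B''$. This holds for all
  three solutions, and therefore $\eps=\eps_0$ in $B''$. Since $x\in B'$
  was arbitrary, this contradicts $p\in\supp(\eps-\eps_0)$.
\end{proof}

\begin{remark}
  If $D$ is the closure of a Lipschitz open set, then the accessible
  points form a relatively open subset of $\Omega\cap\di D$. In this
  case it suffices that the definite points are dense in
  $\Omega\cap\di D$. The contrasts may then change sign along the
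  boundary of the scatterer.~\hfill$\lozenge$
\end{remark}

\section*{Appendix. A lemma on moments.}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\setcounter{theorem}{0}

The following classical fact enters the proofs of
Lemmas~\ref{lmm:Harmonic} and~\ref{lmm:Midpoint}.

\begin{lemma}
  \label{lmm:Moments}
  Let $m$ be a finite complex Borel measure with compact support in
  $[0,\infty)$. If $\limsup_{l\to\infty}|\int s^l\dd m(s)|^{1/l}\le r$,
  then $m$ vanishes on $(r,\infty)$.
\end{lemma}

\begin{proof}
  The Cauchy transform $\int(z-s)^{-1}\dd m(s)$ is holomorphic off
  $[0,\infty)$. For large $|z|$ it equals
  $\sum_{l\ge0}z^{-l-1}\int s^l\dd m(s)$, and this series converges for
  $|z|>r$. Hence the Cauchy transform extends holomorphically across
  $(r,\infty)$, and the Stieltjes inversion formula gives the claim.
\end{proof}

\end{document}
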